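\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CS}{\operatorname{CS}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}

\title[Cardinal sequences of length $<\omega_3$]{A short proof of a consistency theorem for cardinal sequences of length $<\omega_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mart\'{\i}nez and Soukup proved that a sequence $f$ of length $\de<\om_3$ with values in $\{\om,\la\}$ is consistently the cardinal sequence of a scattered Boolean space, provided that $f^{-1}\{\om\}$ is $\om_2$-closed in $\de$. They start from a model that they had obtained earlier and force over it. We replace this forcing by an elementary gluing along an almost disjoint family. It follows that all these sequences are already realized in the earlier model, and that $\square_{\om_1}$ is not needed. The same gluing answers their question about sequences with values in $\{\om,\om_1,\om_2\}$.
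\end{abstract}

\maketitle

\section{\bf Introduction}

An {\em LCS space} is a Hausdorff space that is locally compact and scattered. The {\em Cantor--Bendixson levels} of a space $X$ are obtained recursively: $I_\al(X)$ consists of the points that are isolated once all earlier levels have been removed. For $x\in I_\al(X)$ we call $\al$ the {\em rank} of $x$ and write $\rk_X(x)=\al$. The {\em height} of $X$ is the index of its first empty level. If $\de$ is the index of its first finite level, then the {\em cardinal sequence} of $X$ is
\[
\CS(X)=\langle |I_\al(X)|:\al<\de\rangle .
\]
One-point compactification does not change this sequence, so the results below can also be read as results on scattered Boolean spaces or on superatomic Boolean algebras. See \cite{ba} for background. The constant sequence with value $\om$ and length $\de$ is written $\langle\om\rangle_\de$.

\subsection*{Earlier theorems and the main result}

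The cardinal sequences of length $\om_1$ were determined in ZFC by Juh\'asz and Weiss \cite{jw}. Baumgartner and Shelah \cite{bs} forced a space with cardinal sequence $\langle\om\rangle_{\om_2}$. Soukup \cite{so} then found models with arbitrarily large continuum in which every $\om_2$-sequence of infinite cardinals $\le 2^\om$ is realized.

An obstruction appears for longer sequences. A set $L\subset\de$ is {\em $\om_2$-closed in $\de$} if $L\cup\{\de\}$ contains the supremum of each strictly increasing $\om_2$-sequence from $L$. Equivalently,
\begin{equation}\label{eq:closed}
\sup(L\cap\be)<\be\quad\text{for all $\be\in\de\setminus L$ with $\cf(\be)=\om_2$.}
\end{equation}
If $f$ is the cardinal sequence of an LCS space and has length $\de<\om_3$, then $f^{-1}\{\om\}$ must be $\om_2$-closed in $\de$, by \cite[Proposition 1.1]{ms}. In 2019, Mart\'{\i}nez and Soukup avoided this obstruction by keeping all levels of cofinality $\om_2$ countable.

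\begin{theorem}[{\cite[Theorem 2.1]{ms}}]\label{tm:old}
Assume GCH, and let $\la\ge\om_2$ be regular. There is a cardinal-preserving generic extension $V_1$ satisfying $2^\om=\la$ and the following. Let $g$ be a sequence of infinite cardinals $\le\la$, of length less than $\om_3$, whose value at every ordinal of cofinality $\om_2$ is $\om$. Then $g=\CS(X)$ for some LCS space $X$.
\end{theorem}

Uncountable levels of cofinality $\om_2$ are the subject of their recent paper \cite{ms2}. We give a short proof of its main theorem, in the following form.

\begin{theorem}\label{tm:main}
Assume GCH, and let $\la\ge\om_2$ be regular. There is a cardinal-preserving generic extension satisfying $2^\om=\la$ and the following. If $\de<\om_3$, $f:\de\to\{\om,\la\}$ and $f^{-1}\{\om\}$ is $\om_2$-closed in $\de$, then $f=\CS(X)$ for some LCS space $X$.
\end{theorem}

In \cite[Theorem 1.3]{ms2} the ground model also satisfies $\square_{\om_1}$, and the extension is built for one sequence $f$ given in the ground model. That statement follows from Theorem \ref{tm:main}: a cardinal-preserving extension changes no cofinality below $\om_3$, and so it preserves \eqref{eq:closed}.

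The space of \cite{ms2} is a topological sum $Z_0\oplus Z_1$. The first summand is quoted from Theorem \ref{tm:old}. The second carries the uncountable levels of cofinality $\om_2$, and its construction occupies the body of that paper. It is added to $V_1$ by a c.c.c.\ forcing based on $\Delta$-functions and on walks in a tree of intervals. We obtain $Z_0$ in the same way, but we build $Z_1$ inside $V_1$, from a space with countable levels and an almost disjoint family. Apart from textbook facts, the proof quotes only Theorem \ref{tm:old}.

With a little more counting, the construction gives a more general result.

\begin{theorem}\label{tm:general}
In $V_1$, let $f$ be a sequence of infinite cardinals $\le\la$ of length $\de<\om_3$ such that
\begin{enumerate}[\rm(a)]
\item $f^{-1}\{\om\}$ is $\om_2$-closed in $\de$;
\item if $\be<\de$, $\cf(\be)=\om_2$ and $f(\be)>\om_2$, then $f(\al)\ge f(\be)$ for all sufficiently large $\al<\be$.
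\end{enumerate}
Then $f$ is the cardinal sequence of an LCS space.
\end{theorem}

Thus the set $\{\om,\la\}$ in Theorem \ref{tm:main} may be replaced by $\{\om,\mu\}$ for any uncountable cardinal $\mu\le\la$. Also, in $V_1$ a sequence $f:\de\to\{\om,\om_1,\om_2\}$ with $\de<\om_3$ is the cardinal sequence of an LCS space if and only if $f^{-1}\{\om\}$ is $\om_2$-closed in $\de$. This settles the question on such sequences in \cite[Section 1]{ms2}, where already the length $\om_2+1$ is left open.

\subsection*{Related constructions}

Our construction combines known devices. Juh\'asz, Shelah, Soukup and Szentmikl\'ossy \cite[Theorem 2.20]{jsss} glue LCS spaces along almost disjoint sets of isolated points. Raising ranks by replacing isolated points with compact spaces is a step in the proof of \cite[Theorem 2.5]{ms}. In the setting of P-spaces, \cite[Section 4]{msP} attaches single points to a sum of tall spaces along an almost disjoint family. Finally, the decomposition $f=f_0+f_1$ below comes from \cite{ms2}, as does the plan of widening an interval of levels by attaching $\la$ spaces with countable levels. The point of this note is that these devices allow all the spaces to be attached at once, without forcing.

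\section{\bf The construction}\label{sc:construction}

We prove Theorem \ref{tm:main} by showing that the model $V_1$ of Theorem \ref{tm:old} is as required. Work in $V_1$, and let $\de$ and $f$ be given.

\subsection*{Outline of the proof}

Put
\[
B=\{\be<\de:\cf(\be)=\om_2\text{ and }f(\be)>\om\},
\]
and let $f_0$ be the sequence that equals $\om$ on $B$ and agrees with $f$ elsewhere. Theorem \ref{tm:old} provides an LCS space $Z_0$ with $\CS(Z_0)=f_0$. It suffices to find an LCS space $Z_1$ whose cardinal sequence $f_1$ has length $\de$ and satisfies
\begin{equation}\label{eq:goal}
f_1(\al)\le f(\al)\ \text{ for }\al<\de,\qquad f_1(\be)=f(\be)\ \text{ for }\be\in B.
\end{equation}
Indeed, the levels of a topological sum are the unions of the levels of the summands, so $\CS(Z_0\oplus Z_1)$ is then the pointwise sum $f_0+f_1=f$.

\subsection*{Construction of $f_1$}

By \eqref{eq:closed}, for each $\be\in B$ we can pick $\ga(\be)<\be$ such that $f$ is constantly $\la$ on the interval $(\ga(\be),\be]$. Let $f_1$ be $\la$ on the union of these intervals and $\om$ on the rest of $\de$. Then \eqref{eq:goal} holds.

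\subsection*{Construction of $Z_1$}

We use the following theorem of ZFC, which is proved in Section \ref{sc:lemma}. The intervals $(\ga_j,\be_j]$ in it may overlap and may be repeated.

\begin{lemma}\label{lm:glue}
Suppose that some LCS space has cardinal sequence $\langle\om\rangle_\de$. Let $|J|\le 2^\om$, and let $\ga_j<\be_j<\de$ for $j\in J$. Then there is an LCS space $Z$ of height $\de$ such that, for every $\al<\de$,
\[
|I_\al(Z)|=\om+|\{j\in J:\ga_j<\al\le\be_j\}| .
\]
\end{lemma}

In $V_1$, the sequence $\langle\om\rangle_\de$ is realized by Theorem \ref{tm:old}. Take $J=B\times\la$, and assign the interval $(\ga(\be),\be]$ to each index $\langle\be,\zeta\rangle\in J$. Since $|B|\le\om_2$, we have $|J|\le\la=2^\om$. An ordinal that lies in one of the intervals does so for exactly $\la$ indices. Hence Lemma \ref{lm:glue} gives a space $Z_1$ with $\CS(Z_1)=f_1$, and Theorem \ref{tm:main} follows. \qed

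\section{\bf Proof of Lemma \ref{lm:glue}}\label{sc:lemma}

Recall that the compact open subsets of an LCS space form a base. We also need a standard local description of the rank.

\begin{claim}\label{cl:rank}
Let $r$ map a space $X$ into the ordinals. Then $X$ is scattered and $r=\rk_X$ if and only if, for each $x\in X$ and all sufficiently small open neighbourhoods $V$ of $x$,
\begin{equation}\label{eq:rank}
r[V\setminus\{x\}]=[0,r(x)).
\end{equation}
\end{claim}

\begin{proof}
Write $X_\al=\{x\in X:r(x)\ge\al\}$. Under \eqref{eq:rank}, the isolated points of $X_\al$ are exactly those with $r(x)=\al$. By induction, $I_\al(X)=r^{-1}\{\al\}$ for all $\al$.

Conversely, let $r=\rk_X$. As $x$ is isolated in $X_{r(x)}$, the inclusion $\subset$ in \eqref{eq:rank} holds for small $V$. If $\al<r(x)$, then a point of least rank in $V\cap X_\al$ is isolated in $X_\al$, and so has rank $\al$. This gives the other inclusion.
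\end{proof}

It is enough to check \eqref{eq:rank} on a neighbourhood base at $x$, because every small neighbourhood lies between two basic ones. The claim also shows that the union of an initial segment of the levels is open, and that passing to an open subspace does not change ranks.

\subsection*{Definition of $Z$}

Let $T$ be an LCS space with $\CS(T)=\langle\om\rangle_\de$. Keeping only its first $\de$ levels, we may assume that $T$ has height $\de$. Let $S=T\times\om$, where $\om$ is discrete. For $j\in J$ we choose the following objects.

\begin{enumerate}[(1)]
\item An infinite set $A_j\subset\om$, in such a way that $A_i\cap A_j$ is finite for $i\ne j$. This is possible because $|J|\le2^\om$.
\smallskip
\item A compact open set $U_j\subset T$ with $\rk_T[U_j]=[0,\ga_j]$. Any small compact open neighbourhood of a point of rank $\ga_j$ will do.
\smallskip
\item A copy $K_j$ of the open subspace $\{t\in T:\rk_T(t)\le\eta_j\}$, where $\ga_j+\eta_j=\be_j$. Since $\eta_j\le\be_j<\de$, the levels $I_\xi(K_j)$ with $\xi\le\eta_j$ are countably infinite. We name the points so that $I_0(K_j)=A_j$, and so that the sets $K_j\setminus A_j$ are disjoint from each other and from $S$.
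\end{enumerate}

Put
\[
Z=S\cup\bigcup_{j\in J}(K_j\setminus A_j).
\]
We attach $K_j$ to $S$ by replacing each isolated point $n\in A_j$ with the compact set $U_j\times\{n\}$. That is, for $V\subset K_j$ we define
\[
e_j(V)=(V\setminus A_j)\cup\bigl(U_j\times(V\cap A_j)\bigr).
\]
The {\em basic open sets} of $Z$ are the open subsets of $S$ and the sets $e_j(V)$ with $j\in J$ and $V$ open in $K_j$.

Each $e_j$ preserves unions, intersections and differences. Each set $e_j(V)\cap S$ is open in $S$, and for $i\ne j$ we have
\begin{equation}\label{eq:meet}
e_i(K_i)\cap e_j(K_j)\subset T\times(A_i\cap A_j)\subset S.
\end{equation}
Hence the intersection of two basic open sets is basic open, and these sets form a base for a topology on $Z$. The space $S$ is an open subspace of $Z$. The basic neighbourhoods of a point $z\in K_j\setminus A_j$ are the sets $e_j(V)$, where $V$ is an open neighbourhood of $z$ in $K_j$.

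\begin{claim}
$Z$ is Hausdorff.
\end{claim}

\begin{proof}
Two points of $S$ are separated in $S$. Two points of $K_j\setminus A_j$ are separated by applying $e_j$ to disjoint neighbourhoods in $K_j$. A point of $K_j\setminus A_j$ and a point $\langle t,n\rangle\in S$ are separated by $e_j(K_j\setminus\{n\})$ and $T\times\{n\}$. Finally, let $i\ne j$. Since $A_i\cap A_j$ is finite, the set $e_i(K_i\setminus(A_i\cap A_j))$ is open. It contains $K_i\setminus A_i$, and by \eqref{eq:meet} it misses the open set $e_j(K_j)\supset K_j\setminus A_j$.
\end{proof}

\begin{claim}
$Z$ is locally compact.
\end{claim}

\begin{proof}
As $S$ is locally compact, we need only show that $e_j(V)$ is compact when $V\subset K_j$ is compact and open. Consider a cover of $e_j(V)$ by basic open sets. The set $V\setminus A_j$ is compact in $K_j$, so the cover has members $e_j(W_1),\dots,e_j(W_m)$, with each $W_k$ open in $K_j$, such that $V\setminus A_j\subset W_1\cup\dots\cup W_m$. Now $F=V\setminus(W_1\cup\dots\cup W_m)$ is a compact subset of the discrete set $A_j$, and hence is finite. The part of $e_j(V)$ not yet covered is $U_j\times F$, which is compact.
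\end{proof}

\begin{claim}\label{cl:levels}
$Z$ is scattered, and its rank function is given by
\[
r(\langle t,n\rangle)=\rk_T(t)\ \text{ on }S,\qquad r(z)=\ga_j+\rk_{K_j}(z)\ \text{ on }K_j\setminus A_j .
\]
\end{claim}

\begin{proof}
We apply Claim \ref{cl:rank}. Condition \eqref{eq:rank} holds at the points of $S$, because each $T\times\{n\}$ is an open copy of $T$. Let $z\in K_j\setminus A_j$ and $\xi=\rk_{K_j}(z)>0$. For every small open neighbourhood $V$ of $z$ in $K_j$ we have $\rk_{K_j}[V\setminus\{z\}]=[0,\xi)$. In particular, $V$ meets $A_j$. By the choice of $U_j$,
\[
r[e_j(V)\setminus\{z\}]=[0,\ga_j]\cup\{\ga_j+\zeta:0<\zeta<\xi\}=[0,\ga_j+\xi),
\]
which is \eqref{eq:rank} at $z$.
\end{proof}

The map $\xi\mapsto\ga_j+\xi$ is a bijection from $(0,\eta_j]$ onto $(\ga_j,\be_j]$. So, by Claim \ref{cl:levels}, all ranks in $Z$ are below $\de$. For $\al<\de$, the level $I_\al(Z)$ is the disjoint union of $I_\al(T)\times\om$ and of one countably infinite set for each $j$ with $\ga_j<\al\le\be_j$. This proves Lemma \ref{lm:glue}. \qed

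\section{\bf Proof of Theorem \ref{tm:general}}

Define $B$, $f_0$ and $Z_0$ as in Section \ref{sc:construction}. Again it suffices to choose the intervals in Lemma \ref{lm:glue} so that the resulting cardinal sequence $f_1$ satisfies \eqref{eq:goal}.

By (a) and (b), for each $\be\in B$ there is $\ga(\be)<\be$ such that on $(\ga(\be),\be]$ we have $f\ge\om_1$ if $f(\be)=\om_2$, and $f\ge f(\be)$ otherwise.

We first arrange that each ordinal lies in $(\ga(\be),\be]$ for only finitely many $\be\in B$. Let $\prec$ well-order $B$ in type at most $\om_2$. Each $\be\in B$ has cofinality $\om_2$ and at most $\om_1$ predecessors under $\prec$. So, increasing $\ga(\be)$ if necessary, we may assume that $\be'\le\ga(\be)$ whenever $\be'\prec\be$ and $\be'<\be$. If now $\be'\prec\be$ and the two intervals meet, then $\be'>\ga(\be)$ and hence $\be'>\be$. An ordinal lying in infinitely many of the intervals would therefore give an infinite decreasing sequence of ordinals.

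For each $\be\in B$ we now list $f(\be)$ intervals.
\begin{enumerate}[(i)]
\item If $f(\be)\ne\om_2$, we take $f(\be)$ copies of $(\ga(\be),\be]$.
\item If $f(\be)=\om_2$, we fix a cofinal set $C_\be\subset[\ga(\be),\be)$ of order type $\om_2$ and take the intervals $(\ga,\be]$ with $\ga\in C_\be$.
\end{enumerate}
The intervals listed for $\be$ all contain $\be$ and are contained in $(\ga(\be),\be]$. An ordinal $\al\in(\ga(\be),\be)$ lies in at most $f(\al)$ of them. This is clear in case (i), and in case (ii) their number is $|C_\be\cap\al|\le\om_1\le f(\al)$.

Altogether we have listed at most $\la=2^\om$ intervals. Every $\al<\de$ lies in at most $f(\al)$ of them, since only finitely many $\be$ contribute, and every $\be\in B$ lies in at least $f(\be)$ of them. Thus the space given by Lemma \ref{lm:glue} satisfies \eqref{eq:goal}. \qed

\begin{remark}
A comment after the main theorem of \cite{ms2} says that, for each uncountable $\mu\le\la$, the sequence obtained by changing $\la$ to $\mu$ is realized by an open subspace. Our space $Z_1$ from Section \ref{sc:construction} has this property when the ordinals $\ga(\be)$ are chosen as in the present section: keep $S$ and the sets $K_j\setminus A_j$ with $j\in B\times\mu$. So $Z_0\oplus Z_1$ has the property whenever $Z_0$ does. Both proofs take $Z_0$ from Theorem \ref{tm:old}, and we make no claim about its open subspaces. The changed sequences themselves are realized in $V_1$ by Theorem \ref{tm:general}.
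\end{remark}

\end{document}
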